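\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\DeclareMathOperator{\divv}{div}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\V}{\bar V}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\eq}{\mathrm{eq}}
\allowdisplaybreaks

\begin{document}

\title[Incompressible multicomponent flow]{A short proof of well-posedness for incompressible multicomponent flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bothe and Druet proved that the equations of an isothermal fluid mixture with a volume constraint are locally well posed in a class of strong solutions, and they gave a criterion for continuing the solution. We give a short proof of this theorem. The elliptic unknown is eliminated at each fixed time, so that no linear parabolic--elliptic system has to be solved. One estimate of the remaining terms then yields both existence and continuation. The method weakens the continuation criterion. It also gives their result on perturbations of equilibria without its additional regularity hypotheses.
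\end{abstract}

\maketitle

\section{Mass transport in an incompressible mixture}

We study an isothermal fluid of $N\ge2$ species with mass densities $\rho=(\rho_1,\dots,\rho_N)$, one velocity $v$ and one pressure $p$. The model comes from \cite{BDr}, and we use the formulation of Bothe and Druet \cite{BD}. Incompressibility is the constraint
\begin{equation}\label{volume}
\V\cdot\rho=1 .
\end{equation}
The specific volumes $\V_1,\dots,\V_N>0$ are constants, and $\V$ is not parallel to $1^N=(1,\dots,1)$. Hence the total density $\varrho=1^N\cdot\rho$ may vary.

\textbf{Bulk.} In $Q_T=\Omega\times\,]0,T[$, with $\Omega\subset\R^3$, the balance laws are
\begin{align}
\partial_t\rho+\divv(\rho\otimes v+J)&=r(\rho),\label{mass}\\
\partial_t(\varrho v)+\divv(\varrho\, v\otimes v)-Lv+\nabla p&=\rho\cdot b .\label{momentum}
\end{align}
The rows $J^i$, $b^i$ of the $N\times3$ matrices $J$, $b$ are the diffusion fluxes and the body forces. We write $\xi\cdot b=\sum_i\xi_ib^i$ for $\xi\in\R^N$. The Newtonian stress gives $Lv=\eta\Delta v+(\eta+\lambda)\nabla\divv v$, with constants $\eta>0$ and $2\eta+\lambda>0$. The fluxes and the chemical potentials are
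\begin{equation}\label{closure}
J=-M(\rho)(\nabla\mu-b),\qquad \mu=p\,\V+\nabla k(\rho),
\end{equation}
where $M$ is the Onsager matrix and $k$ is the free energy. The standard example is the ideal mixture
\begin{equation}\label{ideal}
k(\rho)=\sum_i\mu_i^{\rm ref}\rho_i+k_B\theta\sum_i n_i\ln y_i,\qquad n_i=\frac{\rho_i}{m_i},\quad y_i=\frac{n_i}{\sum_jn_j},
\end{equation}
with positive constants $m_i$ and $k_B\theta$.

\textbf{Boundary and initial conditions.} With $\nu$ the outer normal, we require
\begin{equation}\label{ibc}
v=0,\quad J\nu=0\quad\text{on }\partial\Omega\times\,]0,T[,\qquad (\rho,v)|_{t=0}=(\rho^0,v^0).
\end{equation}
Problem $(P)$ consists of \eqref{volume}--\eqref{closure} and \eqref{ibc}.

\section{Earlier work and statement of the results}

\subsection{Previous investigations and the method}

Strong solutions of $(P)$ were constructed in \cite{BD}, and we know of no other proof. Weak solutions are treated in \cite{Dr1}, and strong solutions of compressible models in \cite{BDc,PSZ,Dr2}. The proof in \cite{BD} changes variables by means of the conjugate of a singular free energy. It then solves a linear parabolic--elliptic system with time-dependent coefficients, and follows the dependence of the constants on these coefficients through an iteration. For the basic parabolic estimate, the contraction property and part of the continuation argument, it refers to the companion paper \cite{BDc}.

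We keep the variables of \cite{BD}, but obtain them from the inverse function theorem. The analysis is shortened in three ways.
\begin{enumerate}[(1)]
\item The elliptic variable is eliminated before linearising. It then enters the diffusion equations only through the volume flux $w=\V\cdot J$, and $w$ is not differentiated. What remains is the continuity equation and two parabolic systems with uncoupled principal parts.
\item The coefficients are always compared with one time-independent state $\rho_*$. This is the initial state for existence, the final state for continuation, and the equilibrium for the global result. So we need only autonomous linear theory, and never need to know how its constants depend on the coefficients.
\item The remaining terms are estimated once, at a fixed time (Proposition \ref{key}). This estimate gives the self-mapping property and, by Gronwall's lemma, the continuation criterion.
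\end{enumerate}

Several ingredients are borrowed. The Schur complement $K$ below occurs in \cite[Lemma 7.1]{BD}; numbers refer to the arXiv version. From \cite[Lemma 9.2]{BD} we take the exponent $z$, the order of the a priori bounds (first $v$ and $\varrho$, then $q$), and the idea of bounding the logarithm of the distance to the density thresholds. The solenoidal volume-averaged velocity $v+w$ is classical \cite{JHH}. Schauder's theorem combined with a separate energy estimate for uniqueness is a familiar scheme for viscous compressible flow \cite{Va}. Our energy estimate is a counterpart of \cite[Lemma 9.1]{BD}; see \cite{Dr3,BJL} for related relative energy estimates. The results used without proof are standard facts on linear equations and function spaces, stated in the Appendix.

\subsection{Main results}

Let $\R^N_+=\,]0,\infty[^N$ and
\[
S=\{\rho\in\R^N_+:\V\cdot\rho=1\},\qquad E=\{1^N,\V\}^\perp,\qquad I=\,\Big]\frac1{\max_i\V_i},\frac1{\min_i\V_i}\Big[ .
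\]
Thus $I$ is the range of $\varrho$ on $S$. Let $\cP$ and $\cP_1$ be the orthogonal projections onto $E$ and $\{1^N\}^\perp$. We put
\[
q=\cP\mu=\cP\nabla k(\rho),\qquad \beta=\cP_1b .
\]
For $N=2$ the variable $q$ is absent. The norms of $L^s(\Omega)$ and $W^{j,s}(\Omega)$ are written $\|\cdot\|_s$ and $\|\cdot\|_{j,s}$. As usual, $W^1_s(Q_T)=W^{1,s}(Q_T)$, $W^{j,0}_s(Q_T)=L^s(0,T;W^{j,s}(\Omega))$ and $W^{2,1}_s=W^{2,0}_s\cap W^1_s$. Sobolev functions are identified with their continuous representatives when these exist. For $s>3$ we fix
\[
\ell=zs,\qquad\text{where } z=\tfrac3{s-2}\ \text{ if } s<5,\quad z>1\ \text{ if } s=5,\quad z=1\ \text{ if } s>5 .
\]
We seek solutions of class
\begin{equation}\label{class}
\rho\in W^1_s(Q_\tau;S),\quad p\in W^{1,0}_s(Q_\tau),\quad v\in W^{2,1}_s(Q_\tau),\quad \cP_1\mu\in W^{2,0}_s(Q_\tau).
\end{equation}
Such a solution is called \emph{regular} on $[0,\tau]$ if $\rho$ takes its values in a compact subset of $S$. Adding a function of $t$ to $p$ does not affect $(P)$, and we identify solutions that differ in this way.

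\begin{theo}\label{MAIN}
Let $s>3$ and $T>0$, and assume the following.
\begin{enumerate}[(a)]
\item $\Omega\subset\R^3$ is a bounded domain of class $C^2$.
\item $M\in C^2(\R^N_+;\R^{N\times N})$ is symmetric and positive semi-definite, with kernel spanned by $1^N$.
\item $k\in C^3(\R^N_+)$ is convex and positively homogeneous, and $D^2k$ has rank $N-1$. Moreover $|\nabla k(y)|\to\infty$ as $y$ approaches the relative boundary of $\{y\in\R^N_+:1^N\cdot y=1\}$.
\item $r\in C^1(\R^N_+;E)$.
\item $b\in L^s(Q_T)$, $\beta\in W^{1,0}_s(Q_T)$, and $\beta\nu=0$ on $\partial\Omega\times\,]0,T[$.
\item $\rho^0:\Ob\to S$ satisfies $\varrho^0:=1^N\cdot\rho^0\in W^{1,s}(\Omega)$ and $q^0:=\cP\nabla k(\rho^0)\in W^{2-2/s}_s(\Omega)$, with $\partial_\nu q^0=0$ on $\partial\Omega$.
\item $v^0\in W^{2-2/s}_s(\Omega)$ and $v^0=0$ on $\partial\Omega$.
\end{enumerate}
Then $(P)$ has a regular solution on some interval $[0,T^*]$ with $0<T^*\le T$. It is the only solution of class \eqref{class} on $Q_{T^*}$.

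Next, let $T^*\le T$ be arbitrary, and let a solution be of class \eqref{class} for every $\tau<T^*$. Suppose that
\begin{enumerate}[(i)]
\item the values of $\varrho$ on $\Ob\times[0,T^*[$ lie in a compact subset of $I$;
\item $q$ is uniformly continuous on $Q_{T^*}$, and
$\displaystyle\int_0^{T^*}\big(\|\nabla v\|_\infty+\|v\|_\ell^s+\|\nabla q\|_\ell^s\big)\,dt<\infty$.
\end{enumerate}
Then the solution is regular on $[0,T^*]$. If $T^*<T$, it extends uniquely to a larger interval.
\end{theo}

This contains \cite[Theorem 2.1]{BD}; see Remark \ref{rank} for the rank condition in (c). In place of (ii), that theorem asks that, for some $\alpha>0$,
\[
\|q\|_{C^{\alpha,\alpha/2}(Q_{T^*})}+\|\nabla q\|_{L^s(0,T^*;L^\infty)}+\|v\|_{L^s(0,T^*;L^{zs})}+\int_0^{T^*}[\nabla v]_{C^\alpha(\Omega)}\,dt<\infty .
\]
This implies (ii), because $\nabla v$ has mean value zero and so $\|\nabla v\|_\infty\le C[\nabla v]_{C^\alpha(\Omega)}$.

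The other two main results of \cite{BD} follow with little further work.

\begin{theo}\label{IDEAL}
Assume (a)--(g), with $s>5$ and $k$ given by \eqref{ideal}. Suppose that the functions $B_{ij}=M_{ij}/\rho_j$ and $\rho_l\,\partial_{\rho_l}B_{ij}$ are bounded on $S$. If a solution is regular on $[0,\tau]$ for all $\tau<T^*$, and
\[
\sup_{\tau<T^*}\big(\|(q,v)\|_{W^{2,1}_s(Q_\tau)}+\|\cP_1\mu\|_{W^{2,0}_s(Q_\tau)}\big)<\infty ,
\]
then (i) and (ii) hold.
\end{theo}

\begin{theo}\label{GLOBAL}
Assume (a)--(e), with $b$ independent of $t$. Let $(\rho^\eq,p^\eq,v^\eq)$ be a time-independent regular solution. For every $T<\infty$ there is $R_1>0$ such that $(P)$ has a unique solution of class \eqref{class} on $Q_T$ whenever the initial data satisfy (f), (g) and
\[
\|\varrho^0-\varrho^\eq\|_{1,s}+\|(q^0-q^\eq,v^0-v^\eq)\|_{W^{2-2/s}_s(\Omega)}\le R_1 .
\]
\end{theo}

The version in \cite[Theorem 2.3]{BD} also assumes $r=0$, $\varrho^0,\varrho^\eq,v^0\in W^{2,s}$ and $v^\eq\in W^{3,s}$.

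\begin{rem}\label{rank}
The rank condition in (c) is not listed in \cite[Theorem 2.1]{BD}, but it is used in Appendix A of that paper, and the theorem is false without it. Let $N\ge3$. Choose a smooth, convex, nondecreasing $F$ with $F=0$ near $-\ln N$ and $F'=1$ near $[-\ln(N-1),0]$. Then $k(\rho)=\varrho\,F\big(\sum_i\frac{\rho_i}\varrho\ln\frac{\rho_i}\varrho\big)$ satisfies the rest of (c) and vanishes on an open cone. Any continuous $\rho^0:\Ob\to S$ with values in this cone and constant $\varrho^0$ satisfies (f), since $q^0=0$. We may choose $\rho^0\notin W^{1-1/s}_s(\Omega)$, and then $\rho^0$ is not the trace of a function in $W^1_s(Q_\tau)$.
\end{rem}

\subsection{Road map}

Section \ref{secvar} reformulates $(P)$, and Section \ref{secest} contains the estimates. Theorem \ref{MAIN} is proved in Section \ref{secmain}. The last part of that section proves Theorem \ref{IDEAL}, and Section \ref{secglobal} proves Theorem \ref{GLOBAL}.

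\section{Change of variables}\label{secvar}

\subsection{Coordinates on the state space}

Put $H(\rho)=\cP D^2k(\rho)$.

\begin{lemma}\label{coord}
The restriction of $H(\rho)$ to $E$ is symmetric and positive definite. The map $\Theta:\rho\mapsto(\varrho,q)$ is a $C^2$ diffeomorphism of $S$ onto $I\times E$. Its inverse $\sR$ satisfies $\sR_q=(H|_E)^{-1}$.
\end{lemma}

\begin{proof}
By homogeneity and (c), the kernel of $D^2k(\rho)$ is spanned by $\rho$. So $D^2k$ is positive definite on the tangent space $\{\V\}^\perp$ of $S$, which contains $E$. This gives the first claim.

If $D\Theta(\rho)\xi=0$ for a tangent vector $\xi$, then $\xi\in E$ and $H\xi=0$, so $\xi=0$. If $\Theta(\rho)=\Theta(\sigma)$, then $\rho-\sigma\in E$ and $(\nabla k(\rho)-\nabla k(\sigma))\cdot(\rho-\sigma)=0$, so $\rho=\sigma$. Hence $\Theta$ is a diffeomorphism onto an open subset of $I\times E$.

It remains to show that this subset is closed. Otherwise there are $\rho^j\in S$ with $\rho^j\to\bar\rho\notin S$, such that $\Theta(\rho^j)$ converges in $I\times E$. By (c) and homogeneity, $|\nabla k(\rho^j)|\to\infty$. Along a subsequence, $\nabla k(\rho^j)/|\nabla k(\rho^j)|$ tends to a unit vector $n$, and $\cP n=0$. Monotonicity of $\nabla k$ gives $n\cdot(\bar\rho-\sigma)\ge0$ for all $\sigma\in\R^N_+$. Since $1^N\cdot\bar\rho\in I$, there is $\sigma^*\in S$ with $\bar\rho-\sigma^*\in E$. Then $n\cdot(\sigma^*-\sigma)\ge0$ for all $\sigma$ near $\sigma^*$, which is impossible.

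Finally, $\sR_q$ maps into $E$, and differentiating $\cP\nabla k(\sR)=q$ gives $H\sR_q=\mathrm{Id}_E$.
\end{proof}

\subsection{Reformulation of the equations}

Define $\pi\in C^2(S)$ by $\nabla k(\rho)-q-\pi(\rho)\V\in\R1^N$, and let $\zeta=p+\pi(\rho)$. Then $\mu-q-\zeta\V$ is parallel to $1^N$, so that
\begin{equation}\label{flux}
J=-M(\nabla q+\V\otimes\nabla\zeta-\beta).
\end{equation}
Introduce the following functions of $\rho$:
\[
d=\V\cdot M\V>0,\qquad a=M\V/d,\qquad K=M-d\,a\otimes a .
\]
The matrix $K$ is symmetric, and $K\xi\cdot\xi=M\xi'\cdot\xi'$ with $\xi'=\xi-(a\cdot\xi)\V$. Therefore $K$ vanishes on $E^\perp$ and is positive definite on $E$. Splitting $M=K+d\,a\otimes a$ in \eqref{flux} gives
\begin{equation}\label{split}
J=-K(\nabla q-\beta)+a\otimes w,\qquad w:=\V\cdot J=-d\,\big(\nabla\zeta+a\cdot(\nabla q-\beta)\big).
\end{equation}
With $u=(q,v)$ and $\rho=\sR(\varrho,q)$, consider the system
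\begin{align}
\partial_t\varrho+\divv(\varrho v)&=0,\label{cont}\\
\divv(v+w)&=0, &&\partial_\nu\zeta=0\ \text{ on }\partial\Omega,\label{ell}\\
\partial_tu+\sA(\rho)u&=f, &&\partial_\nu q=0,\ v=0\ \text{ on }\partial\Omega.\label{par}
\end{align}
Here $\sA(\rho)u=(-HK\Delta q,\,-\varrho^{-1}Lv)$. Writing $\beta_j$ for the columns of $\beta$, the components of $f=(f^q,f^v)$ are
\begin{align*}
f^q&=H\Big(r-\divv(\rho\otimes v)+\sum_j\partial_jK\,(\partial_jq-\beta_j)-K\divv\beta+a\divv v-(w\cdot\nabla)a\Big),\\
f^v&=-(v\cdot\nabla)v+\varrho^{-1}\big(\nabla\pi(\rho)-\nabla\zeta+\rho\cdot b\big).
\end{align*}

\begin{lemma}\label{equiv}
The formulas $\rho=\sR(\varrho,q)$ and $p=\zeta-\pi(\rho)$ identify the regular solutions on $[0,\tau]$ with the solutions of \eqref{cont}--\eqref{par} such that $\varrho\in W^1_s$, $u\in W^{2,1}_s$, $\zeta\in W^{2,0}_s$, and $(\varrho,q)$ stays in a compact subset of $I\times E$.
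\end{lemma}

\begin{proof}
The two classes correspond by Lemma \ref{coord} and the orthogonal decomposition $\cP_1\mu=q+\zeta\cP_1\V$. By \eqref{flux} we have $J\nu=-M(\partial_\nu q+\V\partial_\nu\zeta)$, which vanishes exactly when $\partial_\nu q=0$ and $\partial_\nu\zeta=0$.

Let $Z$ be the difference of the two sides of \eqref{mass}. By Lemma \ref{coord}, $Z=0$ if and only if $1^N\cdot Z=0$, $\V\cdot Z=0$ and $HZ=0$. The first two equations are \eqref{cont} and \eqref{ell}. In the third, insert $H\partial_t\rho=\partial_tq$, formula \eqref{split} and $\divv w=-\divv v$. The result is the $q$-component of \eqref{par}. Given \eqref{cont}, the $v$-component is equivalent to \eqref{momentum}.
\end{proof}

From now on we normalise the pressure by $\int_\Omega\zeta\,dx=0$. By Lemma \ref{transport}, the density $\varrho$ of a regular solution is continuous, and it is bounded in $W^{1,s}(\Omega)$.

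\section{Functional setting and estimates}\label{secest}

Let $X_1$ and $X$ be the spaces of pairs $u=(q,v):\Omega\to E\times\R^3$, of class $W^{2,s}$ and $W^{2-2/s}_s$ respectively, with $\partial_\nu q=0$ and $v=0$ on $\partial\Omega$. The space $\cY_\tau=W^{1,s}(0,\tau;L^s)\cap L^s(0,\tau;X_1)$ embeds into $C([0,\tau];X)$. We give it the norm
\[
\|u\|_{\cY_\tau}^s=\int_0^\tau\big(\|\partial_tu\|_s^s+\|u\|_{2,s}^s\big)\,dt+\sup_{t\le\tau}\|u(t)\|_X^s .
\]
The same symbols are used for the component $v$ alone. Define $\ell^*\le\infty$ by $1/\ell+1/\ell^*=1/s$. The choice of $z$ is such that Sobolev's theorem gives
\begin{equation}\label{sob}
X\subset W^{1,\ell^*}(\Omega)\subset W^{1,s}(\Omega).
\end{equation}

\subsection{Linear problems near a fixed state}

\begin{lemma}\label{frozen}
For each $\rho_*\in C(\Ob;S)$ there are $\delta,C_0>0$ with the following properties. The points of $S$ at distance at most $\delta$ from $\rho_*(\Ob)$ form a compact set. For every continuous $S$-valued $\rho$ with $|\rho-\rho_*|\le\delta$:
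\begin{enumerate}[(1)]
\item If $\tau\le T$, $f\in L^s(Q_\tau)$ and $u^0\in X$, then $\partial_tu+\sA(\rho)u=f$, $u(0)=u^0$ has a unique solution in $\cY_\tau$, and $\|u\|_{\cY_\tau}\le C_0(\|u^0\|_X+\|f\|_{L^s(Q_\tau)})$. The same holds for the $v$-component alone.
\item If $\zeta\in W^{1,\ell}(\Omega)$ and $\int_\Omega(d(\rho)\nabla\zeta-F)\cdot\nabla\phi\,dx=0$ for all $\phi\in C^1(\Ob)$, then $\|\nabla\zeta\|_\ell\le C_0\|F\|_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $E$, the operator $HK$ is a product of two symmetric positive definite operators, so it is diagonalisable with positive eigenvalues. For $\rho=\rho_*$ the claims are therefore Theorem \ref{linear}(a) and (b). The constant does not depend on $\tau\le T$, since $f$ can be extended by zero. In general, move $(\sA(\rho)-\sA(\rho_*))u$ and $(d(\rho)-d(\rho_*))\nabla\zeta$ to the right-hand sides. The coefficients of these terms tend to zero uniformly with $\delta$. A Neumann series gives (1), and absorption gives (2).
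\end{proof}

In the rest of this section, $\rho_*$ and $\delta$ are fixed as in the lemma, and constants may depend on them.

\subsection{The elliptic variable and the right-hand side}

Here time is a parameter. We use the weight
\[
g=1+\|v\|_\ell+\|\nabla q\|_\ell+\|\beta\|_{1,s}+\|b\|_s .
\]

\begin{prop}\label{key}
Let $\varrho\in W^{1,s}(\Omega)$ map $\Ob$ into $I$, let $u\in X_1$, and suppose that $\rho=\sR(\varrho,q)$ satisfies $|\rho-\rho_*|\le\delta$. Then \eqref{ell} has a unique solution $\zeta\in W^{2,s}(\Omega)$ of mean value zero, and
\begin{equation}\label{fv}
\|f^v\|_s\le C\|\nabla\varrho\|_s+C(1+\|v\|_X)\,g .
\end{equation}
If $\|\nabla\varrho\|_s\le\Lambda$, then for every $\varepsilon>0$
\begin{align}
\|f\|_s&\le\varepsilon\|u\|_{2,s}+C_{\varepsilon,\Lambda}(1+\|u\|_X)\,g,\label{fall}\\
\|\zeta\|_{2,s}&\le C\|u\|_{2,s}+C_\Lambda(1+\|u\|_X)\,g.\label{zeta}
\end{align}
\end{prop}

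\begin{proof}
Equation \eqref{ell} reads
\begin{equation}\label{neumann}
\divv(d\nabla\zeta)=\divv F,\qquad F:=v-d\,a\cdot(\nabla q-\beta)\in W^{1,s}(\Omega),
\end{equation}
and $F\cdot\nu=0$ on $\partial\Omega$. The operator on the left maps $\{\zeta\in W^{2,s}:\partial_\nu\zeta=0\}$ into the functions of mean value zero in $L^s$. It is a compact perturbation of $d\Delta$, so as a map into $L^s$ it has index zero by Theorem \ref{linear}(c). Its kernel consists of the constants. Hence $\zeta$ exists, is unique, and depends continuously on $(\varrho,u,\beta)$.

Let $Y=(v,\nabla q,\beta,\nabla\zeta)$. Then $|w|\le C|Y|$, and Lemma \ref{frozen}(2) gives
\[
\|Y\|_\ell\le Cg .
\]
Since $\ell\ge s$ and $|\nabla\rho|\le C(|\nabla\varrho|+|\nabla q|)$, estimate \eqref{fv} follows from this and from $\|(v\cdot\nabla)v\|_s\le\|v\|_\ell\|\nabla v\|_{\ell^*}\le Cg\|v\|_X$.

All products in $f^q$ and in \eqref{neumann} are controlled by the finite number $\Gamma=\big\||\nabla\rho|\,|Y|\big\|_s$. Indeed, the definition of $f^q$ gives the first of the following bounds. Expanding \eqref{neumann} and applying Theorem \ref{linear}(c) gives the second:
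\begin{equation}\label{Gamma}
\|f^q\|_s\le C(\Gamma+\|u\|_X+g),\qquad \|\zeta\|_{2,s}\le C(\Gamma+\|u\|_{2,s}+g).
\end{equation}
In particular $\|Y\|_{1,s}\le C(\Gamma+\|u\|_{2,s}+g)$. By \eqref{ehrling}, for every $\varepsilon'>0$,
\[
\|Y\|_\infty\le\varepsilon'(\Gamma+\|u\|_{2,s})+C_{\varepsilon'}g .
\]
Using \eqref{sob}, we obtain
\[
\Gamma\le C\|\nabla q\|_{\ell^*}\|Y\|_\ell+C\|\nabla\varrho\|_s\|Y\|_\infty
\le C\|u\|_X\,g+C\Lambda\big(\varepsilon'(\Gamma+\|u\|_{2,s})+C_{\varepsilon'}g\big).
\]
For small $\varepsilon'$ we absorb $\Gamma$ and find $\Gamma\le\varepsilon\|u\|_{2,s}+C_{\varepsilon,\Lambda}(1+\|u\|_X)g$. Together with \eqref{Gamma} and \eqref{fv}, this proves \eqref{fall} and \eqref{zeta}.
\end{proof}

\subsection{The a priori bound}

\begin{prop}\label{apriori}
Consider a regular solution on $[0,\tau]$, $\tau\le T$, with $|\rho-\rho_*|\le\delta$ and
\[
\|\varrho^0\|_{1,s}+\|u^0\|_X+\int_0^\tau\big(\|\nabla v\|_\infty+g^s\big)\,dt\le R .
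\]
Then
\begin{equation}\label{norm}
\|u\|_{\cY_\tau}+\sup_{t\le\tau}\|\varrho(t)\|_{1,s}+\|\zeta\|_{W^{2,0}_s(Q_\tau)}
\end{equation}
is bounded by a constant that depends on $R$ but not on $\tau$. The same holds with any other initial time.
\end{prop}

\begin{proof}
Let $y(t)=1+\|v\|_{\cY_t}^s$. Lemma \ref{transport} gives $\|\varrho(t)\|_{1,s}^s\le Cy(t)$. By Lemma \ref{frozen}(1), \eqref{fv} and $g\ge1$,
\[
y(t)\le C+C\int_0^tg^s\,y\,dt' .
\]
Gronwall's lemma bounds $y$, and hence $\|\varrho(t)\|_{1,s}\le\Lambda$ for some $\Lambda=\Lambda(R)$.

Now \eqref{fall} is available. For $y(t)=1+\|u\|_{\cY_t}^s$ it gives
\[
y(t)\le C+C\varepsilon^sy(t)+C_{\varepsilon,\Lambda}\int_0^tg^s\,y\,dt' .
\]
Choose $C\varepsilon^s=\frac12$ and apply Gronwall's lemma again. The bound for $\zeta$ follows from \eqref{zeta}.
\end{proof}

\section{Proof of the short-time theorem}\label{secmain}

\subsection{Existence}

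By Lemma \ref{coord}, $\rho^0=\sR(\varrho^0,q^0)$ is continuous on $\Ob$. Apply Lemma \ref{frozen} with $\rho_*=\rho^0$. Put $u^0=(q^0,v^0)$ and $R=C_0(\|u^0\|_X+1)$. For $\tau\le\min\{1,T\}$ let
\[
\mathcal B=\{u\in\cY_\tau:u(0)=u^0,\ \|u\|_{\cY_\tau}\le R\}.
\]
This set is convex, and it is nonempty by Lemma \ref{frozen}(1). By \eqref{compact} and weak lower semicontinuity of the norm, it is compact in the Banach space $C(\overline{Q_\tau})\cap L^s(0,\tau;C^1(\Ob))$. We use this topology on $\mathcal B$.

\textbf{Step 1: a self-map of $\mathcal B$.} Given $u\in\mathcal B$, solve \eqref{cont} with $\varrho(0)=\varrho^0$. By Lemma \ref{transport} and the equation, $\|\varrho(t)\|_{1,s}+\|\partial_t\varrho(t)\|_s\le\Lambda$, with $\Lambda$ independent of $u$ and $\tau$. So $(\varrho-\varrho^0,q-q^0)$ is bounded in $W^{1,s}(\Omega)$ and of size $O(\tau^{1-1/s})$ in $L^s(\Omega)$. Also $\|u\|_{L^s(Q_\tau)}\le CR\tau^{1/s}$. Hence \eqref{ehrling} shows that, uniformly for $u\in\mathcal B$,
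\[
\|(\varrho-\varrho^0,q-q^0)\|_{L^\infty(Q_\tau)}\to0,\qquad\|g\|_{L^s(0,\tau)}\to0\qquad\text{as }\tau\to0 .
\]
For small $\tau$, therefore, $\rho=\sR(\varrho,q)$ is defined and $|\rho-\rho^0|\le\delta$. Proposition \ref{key} defines $\zeta$ and $f$ for almost every $t$. Taking $\varepsilon=1/(2R)$ in \eqref{fall} gives
\[
\|f\|_{L^s(Q_\tau)}\le\tfrac12+C(1+R)\|g\|_{L^s(0,\tau)}\le1
\]
once $\tau$ is small enough. Fix such a $\tau$, and let $\Phi(u)$ be the solution $U$ of
\[
\partial_tU+\sA(\rho)U=f,\qquad U(0)=u^0 .
\]
By Lemma \ref{frozen}(1), $\Phi$ maps $\mathcal B$ into itself.

\textbf{Step 2: continuity of $\Phi$.} Let $u_n\to u$ in $\mathcal B$. By \eqref{compact}, the densities $\varrho_n$ are relatively compact in $C(\overline{Q_\tau})$. Each limit point solves \eqref{cont} with velocity $v$, and so equals $\varrho$. Thus $\rho_n\to\rho$ uniformly and $\nabla\rho_n\rightharpoonup\nabla\rho$ in $L^s(Q_\tau)$. Testing the difference of the equations \eqref{neumann} with $\zeta_n-\zeta$ gives $\nabla\zeta_n\to\nabla\zeta$ in $L^2(Q_\tau)$.

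Each term of $f_n$ is a uniformly convergent coefficient times at most two factors. One factor may be $\nabla\rho_n$, and all others converge strongly in $L^2(Q_\tau)$. Hence $f_n\to f$ in the sense of distributions. Every limit point of $\Phi(u_n)$ in $\mathcal B$ therefore solves the linear problem that defines $\Phi(u)$. By uniqueness for that problem, $\Phi(u_n)\to\Phi(u)$.

By Schauder's theorem, $\Phi$ has a fixed point. Its $\zeta$ belongs to $W^{2,0}_s(Q_\tau)$ by \eqref{zeta}, so Lemma \ref{equiv} yields a regular solution on $[0,\tau]$. \qed

\subsection{Uniqueness}

We distinguish a second solution by a tilde and write $[\phi]=\phi-\tilde\phi$.

\begin{prop}\label{stab}
For two regular solutions on $[0,\tau]$, the function $D(t)=\|[\varrho](t)\|_2+\|[u](t)\|_2$ satisfies $D(t)\le CD(0)$. The constant depends on the solutions only through a bound for their norms \eqref{norm} and a compact subset of $S$ containing the values of $\rho$ and $\tilde\rho$. If $D(0)=0$, the solutions coincide.
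\end{prop}

\begin{proof}
Put $G=\|\nabla[u]\|_2+\|\nabla[\zeta]\|_2$. Let $h(t)$ be the sum of the quantities
\[
g+\|\partial_tu\|_s+\|u\|_{2,s}+\|\zeta\|_{2,s}
\]
for the two solutions. Then $h\ge1$ and $h\in L^2(0,\tau)$. We write $O$ for any term of modulus at most $ChD(D+G)$.

We use the following facts. For both solutions, $\|v\|_\infty$ and $\|\nabla\rho\|_s$ are bounded, while $\|\partial_t\rho\|_s$ and the $L^\infty$ norms of $\nabla u$, $\nabla\zeta$ and $\beta$ are at most $Ch$. Since $I\times E$ is convex, every $C^1$ function $\phi$ of $\rho$ satisfies $\|[\phi]\|_2\le CD$. Finally, as $s>3$,
\[
\|\phi\,[u]\|_2\le C\|\phi\|_s\|[u]\|_{1,2}\le C\|\phi\|_s(D+G)\qquad\text{for }\phi\in L^s(\Omega).
\]
All integrals below are over $\Omega$.

\emph{Total mass.} Testing $\partial_t[\varrho]+\divv([\varrho]v+\tilde\varrho[v])=0$ with $[\varrho]$ gives
\[
\frac12\frac d{dt}\int[\varrho]^2=-\frac12\int[\varrho]^2\divv v-\int[\varrho]\big(\tilde\varrho\divv[v]+\nabla\tilde\varrho\cdot[v]\big)=O .
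\]

\emph{Partial masses.} Test the difference of the equations \eqref{mass} with $\psi=[q]+[\zeta]\V$. Since $\V\cdot[\rho]=\V\cdot[r]=0$, formula \eqref{flux} gives
\[
\int\partial_t[\rho]\cdot[q]+\int M\nabla\psi:\nabla\psi
=\int\big([\rho\otimes v]-[M](\nabla\tilde q+\V\otimes\nabla\tilde\zeta-\beta)\big):\nabla\psi+\int[r]\cdot[q]=O .
\]
By (b), $M$ is positive definite on $E\oplus\R\V$. So the second integral on the left is at least $c(\|\nabla[q]\|_2^2+\|\nabla[\zeta]\|_2^2)$. In the first integral we insert
\[
\partial_t[\rho]=\sR_q\partial_t[q]+\sR_\varrho\partial_t[\varrho]+[\sR_q]\partial_t\tilde q+[\sR_\varrho]\partial_t\tilde\varrho .
\]
The last two terms contribute $O$. So does the second, since by \eqref{cont}
\[
\int(\sR_\varrho\cdot[q])\,\partial_t[\varrho]=\int[\varrho v]\cdot\nabla(\sR_\varrho\cdot[q])=O .
\]
By symmetry of $\sR_q$, the first term contributes $\frac12\frac d{dt}\int\sR_q[q]\cdot[q]+O$.

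\emph{Momentum.} We have
\[
\varrho\,\partial_t[v]-L[v]=-[\varrho]\partial_t\tilde v-[\varrho(v\cdot\nabla)v]-\nabla[\zeta]+\nabla[\pi]+[\rho]\cdot b .
\]
Test with $[v]$, and integrate the term with $\nabla[\pi]$ by parts. Every term on the right contributes $O$, and so does $\int\partial_t\varrho\,|[v]|^2$. Therefore
\[
\frac12\frac d{dt}\int\varrho|[v]|^2+\min\{\eta,2\eta+\lambda\}\,\|\nabla[v]\|_2^2\le O .
\]

The energy $\mathcal E=\int([\varrho]^2+\sR_q[q]\cdot[q]+\varrho|[v]|^2)$ is equivalent to $D^2$ by Lemma \ref{coord}. Adding the three relations and using Young's inequality, we obtain $\mathcal E'+cG^2\le Ch^2\mathcal E$. Gronwall's lemma finishes the proof.
\end{proof}

It remains to compare the regular solution on $[0,T^*]$ with an arbitrary solution of class \eqref{class}, whose densities $\tilde\rho$ might approach the boundary of $S$. Let $t_0$ be the largest time up to which $(\tilde\rho,\tilde v)=(\rho,v)$, and suppose that $t_0<T^*$. Summing \eqref{mass} shows that $\tilde\varrho$ solves \eqref{cont}. By Lemma \ref{transport} it is continuous, so it stays in a compact subset of $I$ on some interval $[t_0,t_1]$.

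Choose $\chi\in C_c^\infty(E)$ equal to $1$ on the range of $q(t_0)$. By Lemma \ref{coord}, on $[t_0,t_1]$ the function $\chi(\tilde q)$ is a compactly supported $C^1$ function of $\tilde\rho\in S$. Hence it lies in $W^{1,s}(t_0,t_1;L^s)$. It also lies in $L^s(t_0,t_1;C^1(\Ob))$, because $\tilde q\in W^{2,0}_s$. By \eqref{emb1} it is continuous, and it equals $1$ at $t_0$. So $\tilde q$ stays in the support of $\chi$ for a short time after $t_0$. The second solution is therefore regular beyond $t_0$, and Proposition \ref{stab} contradicts the choice of $t_0$. Thus $t_0=T^*$, and the solutions coincide by Proposition \ref{stab}. \qed

\subsection{Continuation criteria}

\begin{proof}[End of the proof of Theorem \ref{MAIN}]
Under (i) and (ii), the pair $(\varrho,q)$ stays in a compact subset of $I\times E$. So the solution is regular on $[0,\tau]$ for all $\tau<T^*$. Both $q$ and $\varrho$ extend continuously to $\overline{Q_{T^*}}$, the latter by Lemma \ref{transport}. Hence so does $\rho=\sR(\varrho,q)$, with values in $S$.

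Take $\rho_*=\rho(T^*)$, and choose $t_0<T^*$ such that $|\rho-\rho_*|\le\delta$ on $[t_0,T^*]$. By (ii) and (e), Proposition \ref{apriori} applies on $[t_0,\tau]$ with the same $R$ for all $\tau<T^*$. Thus \eqref{norm} stays bounded as $\tau\nearrow T^*$, and the solution is regular on $[0,T^*]$. In particular $u(T^*)\in X$ and $\varrho(T^*)\in W^{1,s}(\Omega)$, so the state at time $T^*$ satisfies (f) and (g). If $T^*<T$, the existence and uniqueness results above provide the extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IDEAL}]
We have $u\in\cY_{T^*}$, so (ii) follows from \eqref{compact}. To prove (i), we first show that $\omega:=\sum_i|\nabla\ln\rho_i|$ belongs to $L^s(Q_{T^*})$.

As $S$ is bounded, \eqref{momentum} gives $\nabla p\in L^s(Q_{T^*})$. Put $\mu'=\cP_1\mu$. Homogeneity of $k$ gives $\rho\cdot\nabla\mu=\nabla p$, which controls the component of $\nabla\mu$ along $1^N$. Thus $|\nabla\mu|\le C(|\nabla p|+|\nabla\mu'|)$. For \eqref{ideal} we have
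\[
\mu_i=p\V_i+\mu_i^{\rm ref}+\frac{k_B\theta}{m_i}\ln y_i,\qquad \rho_i=\frac{m_iy_i}{\sum_jm_j\V_jy_j}.
\]
Hence $\omega\le C\sum_i|\nabla\ln y_i|\le C(|\nabla p|+|\nabla\mu'|)$, as required.

By symmetry of $M$, we have $J^i=-\rho_i\sum_jB_{ji}(\nabla\mu'_j-\beta^j)$. Since $|\nabla B|\le C\omega$, it follows that
\[
|\divv J^i|\le C\rho_i\,W,\qquad W:=\omega\,(|\nabla\mu'|+|\beta|)+|D^2\mu'|+|\nabla\beta|\in L^{s/2}(0,T^*;L^s).
\]
Let $c$ be either $(\max_i\V_i)1^N-\V$ or $\V-(\min_i\V_i)1^N$. Then $c\cdot\rho$ is a constant multiple of the distance of $\varrho$ to an endpoint of $I$. Moreover $c_i\ge0$ and $c\cdot r=0$. By \eqref{mass}, the function $\psi=\ln(c\cdot\rho)$ satisfies
\[
|\nabla\psi|\le\omega,\qquad|\partial_t\psi|\le|v|\,\omega+|\divv v|+CW .
\]
As $\psi(0)$ is bounded, \eqref{emb2} shows that $\psi$ is bounded on $Q_{T^*}$. This is (i).
\end{proof}

\section{Global solutions near an equilibrium}\label{secglobal}

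\begin{proof}[Proof of Theorem \ref{GLOBAL}]
Apply Lemma \ref{frozen} with $\rho_*=\rho^\eq$. Take $R_1\le1$ so small that $|\rho^0-\rho^\eq|\le\delta/2$. For the local solution, consider the continuous function
\[
n(t)=\|\rho-\rho^\eq\|_{L^\infty(Q_t)}+\|u-u^\eq\|_{L^s(0,t;C^1(\Ob))}.
\]
Let $\tau>0$ be the supremum of all $t\le T$ such that a regular solution exists on $[0,t]$ and $n(t)\le\delta$. For $t<\tau$, Proposition \ref{apriori} bounds \eqref{norm} on $[0,t]$, independently of $t$ and $R_1$. So the solution is regular on $[0,\tau]$.

Proposition \ref{stab}, applied to this solution and the equilibrium, gives $\|\rho-\rho^\eq\|_2+\|u-u^\eq\|_2\le CR_1$ on $[0,\tau]$. By \eqref{ehrling} and the bound for \eqref{norm}, we get $n(\tau)\le C\varepsilon+C_\varepsilon R_1$ for every $\varepsilon>0$. Choosing first $\varepsilon$ and then $R_1$ small makes $n(\tau)\le\delta/2$. If $\tau<T$, we could restart the solution at $\tau$ and keep $n\le\delta$ for a longer time. Hence $\tau=T$. Uniqueness was proved in Section \ref{secmain}.
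\end{proof}

\appendix

\section{Auxiliary statements}

Throughout, $\Omega$ is bounded and of class $C^2$, and $s>3$.

\begin{theo}\label{linear}
Let $\gamma\in C(\Ob)$ be positive. Let $A\in C(\Ob;\mathcal L(E))$ be such that each $A(x)$ is diagonalisable with positive eigenvalues.
\begin{enumerate}[(a)]
\item For $f\in L^s(Q_T;E\times\R^3)$ and $u^0\in X$, the problem
\[
\partial_tq-A\Delta q=f^q,\qquad\partial_tv-\gamma Lv=f^v,\qquad u(0)=u^0
\]
has a unique solution in $\cY_T$, and $\|u\|_{\cY_T}\le C(\|u^0\|_X+\|f\|_{L^s(Q_T)})$.
\item Let $1<\ell<\infty$, $\zeta\in W^{1,\ell}(\Omega)$ and $F\in L^\ell(\Omega)$. If $\int_\Omega(\gamma\nabla\zeta-F)\cdot\nabla\phi\,dx=0$ for all $\phi\in C^1(\Ob)$, then $\|\nabla\zeta\|_\ell\le C\|F\|_\ell$.
\item The Laplacian is an isomorphism from $\{\zeta\in W^{2,s}(\Omega):\partial_\nu\zeta=0,\ \int_\Omega\zeta=0\}$ onto $\{\phi\in L^s(\Omega):\int_\Omega\phi=0\}$.
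\end{enumerate}
\end{theo}

Part (a) is maximal regularity for normally elliptic systems with continuous leading coefficients \cite{DHP}. The Lopatinskii--Shapiro condition holds for both systems: at a frozen point the first splits into scalar heat equations with Neumann conditions, and the second is strongly elliptic with Dirichlet conditions. For (b) see \cite{AQ}, and for (c) see \cite[Section 2.4]{Gr}.

The next lemma is classical \cite{So}. We recall the proof.

\begin{lemma}\label{transport}
Let $v\in W^{2,1}_s(Q_\tau)$ vanish on $\partial\Omega$, and let $\varrho^0\in W^{1,s}(\Omega)$. Then \eqref{cont} has a unique solution $\varrho\in W^1_s(Q_\tau)$ with $\varrho(0)=\varrho^0$. It is continuous on $\overline{Q_\tau}$, and
\[
\|\varrho(t)\|_{1,s}\le C\exp\Big(C\int_0^t\|\nabla v\|_\infty\,dt'\Big)\,\|\varrho^0\|_{1,s}\Big(1+\int_0^t\|v\|_{2,s}\,dt'\Big).
\]
Continuity on $\overline{Q_\tau}$ remains true if $v\in W^{2,1}_s(Q_t)$ only for $t<\tau$, provided that $\int_0^\tau\|\nabla v\|_\infty\,dt<\infty$.
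\end{lemma}

\begin{proof}
Extend $v$ by zero. Its flow $x=\xi(y,t)$ maps $\Ob$ onto itself. Both $\xi(\cdot,t)$ and its inverse have Lipschitz constant at most $\exp\int_0^t\|\nabla v\|_\infty\,dt'$. A solution is given by
\[
\varrho(\xi(y,t),t)=\varrho^0(y)\exp\Big(-\int_0^t(\divv v)(\xi(y,t'),t')\,dt'\Big),
\]
and the estimate follows by the chain rule. The difference $\sigma$ of two solutions satisfies $\frac d{dt}\int\sigma^2=-\int\sigma^2\divv v$, which gives uniqueness.

If $\int_0^\tau\|\nabla v\|_\infty\,dt<\infty$, the map $(y,t)\mapsto(\xi(y,t),t)$ is a homeomorphism of $\overline{Q_\tau}$. Since $\divv v(t')$ is continuous for almost every $t'$, dominated convergence shows that the right-hand side of the formula is continuous on $\overline{Q_\tau}$.
\end{proof}

Finally, we list the embeddings used above. Ehrling's lemma gives, for $j=0,1$ and every $\varepsilon>0$,
\begin{equation}\label{ehrling}
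\|\phi\|_{C^j(\Ob)}\le\varepsilon\|\phi\|_{j+1,s}+C_\varepsilon\|\phi\|_2 .
\end{equation}
By the Aubin--Lions--Simon theorem \cite[Corollary 4]{Si}, the embeddings
\begin{equation}\label{compact}
L^\infty(0,\tau;W^{1,s})\cap W^{1,s}(0,\tau;L^s)\subset C(\overline{Q_\tau}),\qquad
\cY_\tau\subset C(\overline{Q_\tau})\cap L^s(0,\tau;C^1(\Ob))
\end{equation}
are compact. We also have
\begin{align}
W^{1,s}(0,\tau;L^s)\cap L^s(0,\tau;C^1(\Ob))&\subset C(\overline{Q_\tau}),\label{emb1}\\
W^{1,s/2}(0,\tau;L^s)\cap L^{s/2}(0,\tau;W^{1,s})&\subset C(\overline{Q_\tau})\qquad\text{if }s>5.\label{emb2}
\end{align}
Both follow from the trace theorem \cite[Theorem III.4.10.2]{Am}: for $Z\subset L^s$ dense and $1<m<\infty$, the space $W^{1,m}(0,\tau;L^s)\cap L^m(0,\tau;Z)$ embeds into $C([0,\tau];(L^s,Z)_{1-1/m,m})$. This interpolation space embeds into $C(\Ob)$ if $\|\phi\|_\infty\le C\|\phi\|_s^{1-\vartheta}\|\phi\|_Z^\vartheta$ for some $\vartheta<1-1/m$. The Gagliardo--Nirenberg inequality gives $\vartheta=3/(s+3)$ for $Z=C^1(\Ob)$ and $\vartheta=3/s$ for $Z=W^{1,s}(\Omega)$.

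\end{document}
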